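\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\Lbr}{\mathcal L_{\mathrm{br}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{L-space cyclic branched covers beyond degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many knots in $S^3$ whose cyclic branched covers of degrees $2,3,4,5$ and $6$ are Heegaard Floer L-spaces, but whose cyclic branched cover of degree $8$ is not. This refutes the expectation that a knot with an L-space cyclic branched cover of degree at least six has only L-space cyclic branched covers. The proof resolves a chainmail surgery diagram into a cube of small 3-manifolds and analyzes the resulting spectral sequence with twisted coefficients.
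\end{abstract}
\maketitle

\section{Introduction}

A rational homology sphere $Y$ is an \emph{L-space} if $\dim\HFhat(Y)=|H_1(Y)|$, where Floer homology is taken over $\mathbb F=\Z/2\Z$. Irreducible L-spaces are conjectured to be characterized by the non-orderability of their fundamental groups \cite{BGW}. Cyclic branched covers of knots have been one of the main testing grounds for this conjecture.

Write $\Sigma_n(K)$ for the $n$-fold cyclic branched cover of a knot $K\subset S^3$, and set
\[
\Lbr(K)=\{n\ge2 : \Sigma_n(K)\text{ is an L-space}\}.
\]
Gordon and Lidman determined this set for torus knots \cite{GL}. Among nontrivial torus knots it is largest for the trefoil, where it equals $\{2,3,4,5\}$. Boileau, Boyer and Gordon showed that it lies in $\{2,3,4,5\}$ for every nontrivial fibered strongly quasipositive knot \cite{BBG}. At the other extreme, it contains every $n\ge2$ for certain two-bridge knots, by work of Peters \cite{Peters} and Teragaito \cite{Teragaito}, and for certain pretzel knots, by work of Issa and Turner \cite{IT}. Such results have suggested that $\Lbr(K)$ always has one of the forms
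\begin{equation}\label{eq:tri}
\emptyset,\qquad \{2,\dots,N\}\ \text{ with } N\le5,\qquad \{2,3,4,\dots\};
\end{equation}
see the discussions in \cite{BBG,IT,BGH}. In particular, a single L-space cover of degree at least six would force all of the covers to be L-spaces.

The purpose of this paper is to show that \eqref{eq:tri} is false.

We describe our covers by chainmail surgery diagrams \cite{MP,Agol}. Ozsv\'ath--Szab\'o \cite{OSdouble} and Agol \cite{Agol} proved that alternating diagrams of this kind give L-spaces, by deleting and contracting the edges of a graph. We also delete and contract edges. Following Baldwin--Levine \cite{BL} and Kriz--Kriz \cite{KK}, we use twisted coefficients to discard every resolution with an $S^1\times S^2$ summand. Our diagrams contain edges of both signs, and some of their resolutions are irreducible manifolds with $b_1=1$, whose twisted Floer homology is nonzero. In degree six these extra generators all cancel. In degree eight, absolute gradings restrict how they can cancel, and a count shows that some survive.

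\subsection{Statement of results}
In Section~\ref{sec:construction} we define a knot $K_f\subset S^3$ for each integer $f\ge1$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
The knots $K_f$ have the following properties.
\begin{enumerate}
\item For every $f\ge1$ and every $n$ with $2\le n\le6$, the manifold $\Sigma_n(K_f)$ is an L-space.
\item The manifold $\Sigma_8(K_f)$ is a rational homology sphere, and there is a constant $C$ such that
\[
\dim\HFhat(\Sigma_8(K_f))-|H_1(\Sigma_8(K_f))|\ \ge\ 96f^7-Cf^6
\]
for all $f$. In particular, $\Sigma_8(K_f)$ is not an L-space when $f$ is large.
\end{enumerate}
\end{theorem}

The bounds of \cite{BBG} come from roots of the Alexander polynomial on the unit circle. Our knots have no such roots.

\begin{proposition}\label{prop:alex}
With $z=2-t-t^{-1}$, the Alexander polynomial of $K_f$ is
\[
\Delta_{K_f}(t)=(1+2fz)(1+2z)+z(1+fz)(1+z).
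\]
All of its roots are real and positive.
\end{proposition}

The knots $K_f$ are therefore pairwise distinct, and we obtain:

\begin{corollary}\label{cor:main}
There are infinitely many knots $K$ with $\{2,3,4,5,6\}\subset\Lbr(K)$ and $8\notin\Lbr(K)$. For these knots, $\Lbr(K)$ has none of the forms \eqref{eq:tri}.
\end{corollary}

A connected sum is an L-space exactly when its summands are. Passing to a suitable prime summand thus gives a prime counterexample as well. We do not determine whether $\Sigma_n(K_f)$ is an L-space for $n=7$ or for $n\ge9$.

\subsection{Organization}
Section~\ref{sec:background} collects the surgery calculus and the facts about twisted Floer homology that we need. Section~\ref{sec:knots} introduces the knots and their resolutions, and proves Proposition~\ref{prop:alex}. In Section~\ref{sec:words} we encode resolutions by cyclic words and identify the manifolds given by short words. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:six} and~\ref{sec:eight}.

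\section{Background}\label{sec:background}

We set $|H_1(Y)|=0$ when $H_1(Y)$ is infinite. A closed 3-manifold is called \emph{null} if it has an $S^1\times S^2$ summand.

\subsection{Chainmail diagrams}
A \emph{network} consists of a finite graph $G$, a distinguished vertex $h$, an embedding of $G-h$ in $S^2\subset S^3$, and a weight $c(e)\in\Q\cup\{\infty\}$ for each edge $e$. Loops and multiple edges are allowed. A network determines a 3-manifold $Y(G)$ by surgery on the following link.

Thicken each vertex $v\ne h$ to a disk in $S^2$, with a finger reaching almost to the midpoint of each incident edge of $G-h$. The boundary $L_v$ of this disk has surgery coefficient $0$. Each edge $e$ contributes an unknot $C_e$ with coefficient $-1/c(e)$. If $e$ is an edge of $G-h$, then $C_e$ is a small circle perpendicular to $S^2$ which passes through the two fingertips. If $e$ joins $v\neq h$ to $h$, then $C_e$ is a meridian of $L_v$. If $e$ is a loop at $h$, then $C_e$ is split from the rest of the link.

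Negating all of the weights reverses the orientation of $Y(G)$. The following rules are standard; compare \cite[Sections 2 and 3]{Agol}.

\begin{lemma}\label{lem:moves}
Let $G$ be a network.
\begin{enumerate}
\item An edge of weight $0$ may be deleted, and a non-loop edge of weight $\infty$ may be contracted, without changing $Y(G)$.
\item A loop of integer weight may be deleted. If $G$ has a loop of weight $\infty$, or an isolated vertex other than $h$, then $Y(G)$ is null.
\item Two parallel edges of integer weights $c,c'$ may be replaced by one edge of weight $c+c'$.
\item If $v\ne h$ meets exactly two edges, of weights $1$ and $-1$, then $v$ and these edges may be replaced by one edge of weight $\infty$.
\item If all weights are integers, then $Y(G)$ is integer surgery on a link with one component for each $v\ne h$. The linking matrix is the weighted Laplacian of $G$ with the row and column of $h$ removed.
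\end{enumerate}
\end{lemma}

\begin{proof}
For (1), weight $0$ is the trivial surgery. If $e=vw$ has weight $\infty$, then $C_e$ is $0$-framed. Slide $L_v$ over $L_w$ along $e$ and cancel $C_e$ with $L_w$. If $v=h$, no slide is needed.

For (2), the part of the diagram enclosed by a loop at $v$ is a connected summand along $L_v$. It can be slid out of the loop, after which the circle of the loop is split.

Twisting along the circles $C_e$ replaces each edge of integer weight $c$ by $c$ full twists. This gives (5), and (3) follows by combining the twists using a flype. For (4), slide one of the two circles over the other and cancel $L_v$. The remaining circle has framing $1-1=0$.
\end{proof}

\subsection{Planar networks}\label{sec:planar}
Suppose the embedding of $G-h$ extends to $G$. Then $Y(G)$ is the branched double cover of the link with Tait graph $G$, in which each edge stands for the rational tangle determined by its weight; see \cite[Section 3]{OSdouble} and \cite{Montesinos}. Isotopies of this link give two further moves.

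First, an edge of weight $\pm1$ may be combined with any edge in parallel or in series with it. Weights add in the parallel case, and their reciprocals add in the series case. Second, passing a strand across a tangle gives the \emph{star--triangle move}. It exchanges a triangular face $abc$ with a trivalent vertex $s$ joined to $a$, $b$ and $c$, the weights being
\begin{equation}\label{eq:star}
(ab,\,ac,\,bc)=(1,\,-1,\,x)\qquad\longleftrightarrow\qquad(sa,\,sb,\,sc)=(-1/x,\,1,\,-1).
\end{equation}
In these moves $h$ plays no special role. We write $T(c_1,c_2,c_3)$ for the manifold given by a triangle with weights $c_1,c_2,c_3$. If these weights are nonzero, it is, up to orientation, the Seifert fibered space over $S^2$ with unnormalized invariants $1/c_1,1/c_2,1/c_3$.

\subsection{Twisted Floer homology}\label{sec:twisted}
Let $\Lambda$ be the Novikov field over $\mathbb F$. For a real $1$-cycle $\omega$ in $Y$, let
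\[
\cH(Y)=\HFhat(Y;\Lambda_\omega)
\]
be the corresponding twisted Floer homology, a $\Z/2\Z$-graded vector space over $\Lambda$. We use the following facts; see \cite{OSprop,OSfour,AP,Ni}.

\begin{enumerate}
\item[(H1)] If $b_1(Y)=0$, then $\cH(Y)\cong\HFhat(Y)\otimes\Lambda$. If $b_1(Y)>0$, then the even and odd parts of $\cH(Y)$ have the same dimension. For fixed $Y$, the dimension of $\cH(Y)$ is bounded independently of $\omega$.
\item[(H2)] If $Y$ contains a sphere with nonzero intersection number with $\omega$, then $\cH(Y)=0$. If $H_2(Y;\Q)$ is spanned by an embedded torus, then $\cH(Y)$ is supported in torsion $\mathrm{spin}^c$ structures.
\item[(H3)] The surgery exact triangle holds for $\cH$, for any $\omega$ in the knot complement.
\item[(H4)] The map of a 2-handle cobordism $W\colon Y\to Y'$ shifts the $\Z/2\Z$-grading by an amount depending only on $\sigma(W)$, $b_1(Y)$ and $b_1(Y')$. For a $\mathrm{spin}^c$ structure $\mathfrak s$ which is torsion on both ends, the corresponding summand shifts the absolute $\Q$-grading by $(c_1(\mathfrak s)^2-2-3\sigma(W))/4$.
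\end{enumerate}

We also need the link surgery spectral sequence of Ozsv\'ath and Szab\'o \cite[Theorem 4.1]{OSdouble}, in the following form.

\begin{theorem}\label{thm:cube}
Let $Y$ be obtained from $Z$ by surgery on a framed link $C_1\cup\dots\cup C_r$ with coefficients $\epsilon_i=\pm1$, and let $\omega$ be a real $1$-cycle in the link complement. For $S\subset\{1,\dots,r\}$, let $Y_S$ be the result of $0$-surgery on the components in $S$, and set $\hgt(S)=\sum_{i\in S}\epsilon_i$. Then $\bigoplus_S\cH(Y_S)$ carries a differential which strictly raises $\hgt$ and has homology isomorphic to $\cH(Y)$. The part of the differential raising $\hgt$ by one is a sum of 2-handle maps $\cH(Y_S)\to\cH(Y_{S'})$, where $S$ and $S'$ differ in one element.
\end{theorem}

\begin{remark}
The theorem is stated in \cite{OSdouble} with untwisted coefficients; for its use with Novikov coefficients, compare \cite{BL,KK}. Twisting by $\omega$ amounts to placing a rank one local system on the torus $\mathbb T_\alpha$. The proof in \cite{OSdouble} applies unchanged, because the explicit polygon counts made there involve only the other tori. The differential above is obtained by transferring the differential of the filtered complex to its $E_1$ page.
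\end{remark}

\section{The knots and their resolutions}\label{sec:knots}

\subsection{Construction}\label{sec:construction}
Fix $f\ge1$. For $n\ge1$, let $G_n$ be the network with vertices $h$ and $x_j,x'_j,y_j,y'_j$, for $j\in\Z/n\Z$, and with the following edges for each $j$:
\[
\begin{array}{l|l|l}
 &\text{weight }+1&\text{weight }-1\\ \hline
\text{equatorial edges}&x_jy_j&y_jx_{j+1}\\
\text{ground edges}&hx_j&hy_j\\
\text{spokes}&x_jx'_j&y_jy'_j\\
\text{ring edges}&x'_jx'_{j+1}\ \ (f\text{ parallel copies})&y'_jy'_{j+1}
\end{array}
\]
Place the cycle $x_0y_0x_1y_1\cdots$ on the equator of $S^2$. Place the ring through the $x'_j$ around the north pole, and the ring through the $y'_j$ around the south pole. We do this so that rotation by $2\pi/n$ sends $j$ to $j+1$. Let $A\subset S^3$ be the axis of this rotation. It is an unknot disjoint from the surgery link.

In $G_1$ the ring edges are loops, and the two equatorial edges are parallel with opposite weights. By Lemma~\ref{lem:moves} they can all be removed. What remains is a tree with weights $\pm1$, so $Y(G_1)=S^3$.

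\begin{definition}
The knot $K_f$ is the image of $A$ in $Y(G_1)=S^3$.
\end{definition}

The rotation permutes the components of the surgery link for $G_n$ freely, and the quotient is the surgery link for $G_1$. Hence
\begin{equation}\label{eq:cover}
\Sigma_n(K_f)=Y(G_n).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:alex}]
Lift the integer surgery description of Lemma~\ref{lem:moves}(5) to the infinite cyclic cover of $S^3-A$. As in \cite[Chapter 7]{Rolfsen}, the equivariant linking matrix presents the Alexander module of $K_f$. In the basis $x',x,y,y'$ this matrix is
\[
\begin{pmatrix}
1+fz&-1&0&0\\ -1&2&t^{-1}-1&0\\ 0&t-1&-2&1\\ 0&0&1&-1-z
\end{pmatrix},
\]
and its determinant is the stated polynomial. As a cubic in $z$, it is positive at $0$, negative at $-1/(2f)$, positive at $-1$, and negative near $-\infty$. It therefore has three negative roots, each of which gives two positive real values of $t$.
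\end{proof}

\subsection{States}
Call the non-equatorial edges of $G_n$ \emph{variable}. A \emph{partial state} is obtained by changing the weights of some variable edges to $0$ or $\infty$. We say that these edges are \emph{deleted} or \emph{contracted}, respectively, and that the other variable edges are \emph{unresolved}. A \emph{state} is a partial state with no unresolved edges. We identify a state with its set $S$ of contracted edges, and write $Y_S$ for the resulting manifold.

Write $S=S_+\sqcup S_-$ according to the original weights. Since an edge of weight $\pm1$ has surgery coefficient $\mp1$, the height in Theorem~\ref{thm:cube} is
\[
\hgt(S)=|S_-|-|S_+|.
\]

If $S$ contains a cycle, then $Y_S$ is null by Lemma~\ref{lem:moves}. Otherwise $Y_S=Y(G_S)$, where $G_S$ is obtained by performing the deletions and contractions. The only edges of $G_S$ are the equatorial ones. Apart from $h$, it has
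\[
k_+=2n-|S_+|\qquad\text{and}\qquad k_-=2n-|S_-|
\]
vertices made from the $x$'s and from the $y$'s, respectively. In particular, $\hgt(S)=k_+-k_-$.

\begin{lemma}\label{lem:add}
If $Z$ is the manifold of a partial state, then $|H_1(Z)|=\sum_S|H_1(Y_S)|$, where the sum runs over the states completing it.
\end{lemma}

\begin{proof}
If the contracted edges contain a cycle, both sides vanish. Otherwise, expand the determinant in Lemma~\ref{lem:moves}(5) by deletion and contraction. Up to an overall sign, it equals the sum of $(-1)^{|S_-|}\det M_S$ over the completions $S$ which are forests, where $M_S$ is the linking matrix of $G_S$.

Every equatorial vertex meets one equatorial edge of each sign, so
\[
M_S=\begin{pmatrix}0&B\\B^T&0\end{pmatrix}
\]
for some $k_+\times k_-$ matrix $B$. Its determinant vanishes unless $k_+=k_-$, and then equals $(-1)^{k_-}(\det B)^2$. Since $k_-\equiv|S_-|\pmod2$, every term of the sum is nonnegative.
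\end{proof}

Contracting exactly the ground edges and the spokes gives $S^3$. So the lemma shows that each $Y(G_n)$ is a rational homology sphere.

Let $M$ be the complement in $Y(G_n)$ of the surgery solid tori of the variable edges. The manifold of any partial state is a Dehn filling of $M$, and $H_1(M;\R)$ surjects onto its first homology. There are finitely many partial states. By (H2), we may thus fix a generic cycle $\omega\subset M$ such that
\begin{equation}\label{eq:null}
\cH(Z)=0\quad\text{whenever the manifold $Z$ of a partial state is null.}
\end{equation}

\section{Cyclic words}\label{sec:words}

\subsection{Reduction}
A \emph{word} of length $\ell\ge1$ is a cyclic sequence $w=a_0b_0a_1b_1\cdots a_{\ell-1}b_{\ell-1}$. Each entry is either the symbol $h$ or a \emph{letter}; we do not count $h$ as a letter. The cyclic sequences $(a_j)$ and $(b_j)$ are the \emph{upper} and \emph{lower rows}. We require that the two rows have no letter in common, and that neither contains a subsequence $P\cdots R\cdots P\cdots R$ with $P,R$ distinct letters. The \emph{height} of $w$ is the number of distinct upper letters minus the number of distinct lower letters.

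A word determines a network $G(w)$. Place its entries around the equator, and add edges $a_jb_j$ of weight $1$ and $b_ja_{j+1}$ of weight $-1$. Join the occurrences of each letter by a tree, using disjoint trees in the northern hemisphere for upper letters and in the southern hemisphere for lower letters. Contract these trees, and identify all entries $h$ with the distinguished vertex. We write $Y(w)=Y(G(w))$.

Suppose $S$ is a state with $Y_S$ not null. Then $S$ is a forest, and $G_S$ has no isolated vertex other than possibly $h$. Let $a_j$ and $b_j$ be the images of $x_j$ and $y_j$ in $G_S$. This defines a word $w_S$ of length $n$ and height $\hgt(S)$, and $G_S=G(w_S)$.

For $\ell\ge2$ there are two ways to shorten a word, together with their analogues in which the rows are exchanged.

\begin{enumerate}
\item[(I)] Suppose $a_j=a_{j+1}$, possibly equal to $h$. The two edges at the entry $b_j$ cancel by Lemma~\ref{lem:moves}(3), so we delete this entry and fuse its two neighbors. If $b_j$ was a letter with no other occurrence, it becomes an isolated vertex and $Y(w)$ is null.
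\item[(II)] Suppose $a_j\ne a_{j+1}$ and $b_j$ is a letter occurring only once. By Lemma~\ref{lem:moves}(4) and (1), we may delete $b_j$, identify the symbols $a_j$ and $a_{j+1}$ throughout the word, and fuse these two entries. A letter identified with $h$ becomes $h$.
\end{enumerate}

Except in the null case just mentioned, each move produces a word of length $\ell-1$ with the same manifold and the same height. A word of length one gives $S^3$ if it is $hh$, and a null manifold otherwise.

Call a row \emph{reduced} if it has length at least two, no two consecutive entries are equal, and every letter occurs at least twice. A word is \emph{reduced} if both rows are. Thus any word whose manifold is not null can be shortened to $hh$ or to a reduced word.

\begin{lemma}\label{lem:rows}
Up to rotation and renaming of letters:
\begin{enumerate}
\item a reduced row with one letter is $(Ph)^m$ for some $m\ge2$;
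\item a reduced row with two letters has length at least $6$, with equality only for $PhPRhR$;
\item a reduced row with three or more letters has length at least $8$, with equality only for $hPQRhRQP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the interval between two consecutive occurrences of a letter a \emph{gap}. Gaps are nonempty. A letter appearing in a gap of another letter has all of its occurrences there, and so it has a smaller gap inside that one. It follows that every gap contains an $h$.

Part (1) is now clear. With two letters, the row consists of strings $PhP\cdots hP$ and $RhR\cdots hR$, with at most one $h$ at each of the two junctions. This gives (2). With three or more letters, there are at least six occurrences of letters and two of $h$. If the length is $8$, each of the three letters must separate the two copies of $h$, which gives (3).
\end{proof}

\subsection{Short reduced words}
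In $G(w)$ the weights at each vertex other than $h$ sum to zero. The manifold is therefore determined by the weighted plane graph $G(w)-h$. Let $Q_m$ be the manifold obtained in this way when that graph is a single edge of weight $m$. Let $X(p,r)$ be the manifold obtained when it is a path with two edges, of weights $p$ and $r$. Thus
\[
Q_m=T(m,-m,-m),\qquad Q_{-m}=-Q_m,\qquad b_1(X(2,\pm2))=1.
\]

Suppose one row of $w$ is $(Ph)^m$. Each entry of the other row is then adjacent to exactly one copy of $P$, and the weights of these edges alternate along the row. In particular,
\begin{equation}\label{eq:Qm}
\text{a reduced word of length $2m$ with one letter in each row gives $\pm Q_m$.}
\end{equation}
Call a word \emph{exceptional} if one row has the form $(Ph)^3$ and the other has the form $P'hP'R'hR'$. An exceptional word gives $X(2,-2)$.

\begin{lemma}\label{lem:short}
If $w$ is a reduced, non-exceptional word of length at most $6$, then $Y(w)$ is null, $\pm Q_2$, or $\pm Q_3$.
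\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rows} and \eqref{eq:Qm}, we may assume that $w$ has length $6$ and two letters in each row. Rotate so that $(a_0,\dots,a_5)=(h,P,R,h,R,P)$. The lower row has $b_j=b_{j+3}=h$ for some $j\in\{0,1,2\}$. After combining parallel edges, $G(w)-h$ is a $4$-cycle, with weights
\[
(2,-1,2,-1)\ \text{ if } j=0,\qquad (1,-1,1,-1)\ \text{ if } j=1,\qquad (-2,1,-2,1)\ \text{ if } j=2.
\]

If $j=1$, apply Lemma~\ref{lem:moves}(4) at two opposite vertices. This produces two parallel edges of weight $\infty$, so $Y(w)$ is null.

The other two cases are mirror images, so let $j=2$. The network is a planar wheel with hub $h$ and rim $abcd$. Its four radial edges have weight $1$, and $ab=cd=1$ and $bc=da=-2$. We simplify it by the moves of Section~\ref{sec:planar}, viewing an edge of weight $-2$ as two parallel edges of weight $-1$ when necessary.
\begin{enumerate}
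\item Apply \eqref{eq:star} to the faces $hbc$ and $hda$, creating vertices $u$ and $v$, and suppress the now bivalent vertex $h$. The result is a prism. Its triangles $ubc$ and $vda$ have all weights $-1$, and the other weights are $ab=cd=1$ and $uv=\frac12$.
\item Eliminate $b$ and $d$ by \eqref{eq:star}. This leaves the weights
\[
uc=va=-2,\qquad ua=vc=1,\qquad ac=2,\qquad uv=\tfrac12.
\]
\item Apply \eqref{eq:star} with $x=2$ to the face $uac$, creating a vertex $s$, and suppress $a$. The weights are now
\[
cu=cs=-1,\qquad cv=1,\qquad us=-\tfrac12,\qquad uv=\tfrac12,\qquad sv=2.
\]
\item Eliminate $c$ by \eqref{eq:star}. The result is a triangle with weights $-\frac32,\frac32,3$.
\end{enumerate}
The Seifert invariants $(-\frac23,\frac23,\frac13)$ are equivalent to $(\frac13,-\frac13,\frac13)$, so $Y(w)=\pm Q_3$.
\end{proof}

\subsection{Gradings}
The Floer homology of an L-space has one generator in each $\mathrm{spin}^c$ structure, in the grading given by the correction term $d$.

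\begin{lemma}\label{lem:Q}
For $m=2,3,4$, the manifold $Q_m$ is an L-space. Its correction terms satisfy $|d|\le m/2$, with equality in at most one $\mathrm{spin}^c$ structure.
\end{lemma}

\begin{proof}
For an integer $c$, the manifolds $T(m,-m,c)$, $T(m,-m,c+1)$ and $T(m,-m,\infty)$ form a surgery triad. The first two have first homology of order $m^2$, and the third is $S^1\times S^2$. By (H1)--(H3) with a generic cycle, $\dim\HFhat(T(m,-m,c))$ is independent of $c$. For $c=0$ the manifold is a connected sum of two lens spaces. Hence $Q_m$ is an L-space.

With one of its orientations, $Q_m$ bounds the negative-definite plumbing formed by a chain of $2m-1$ vertices of weight $-2$, together with a vertex of weight $-m$ attached to the middle of the chain. This graph has one bad vertex. By \cite[Corollary 1.5]{OSplumbed}, each correction term is therefore the maximum of $(k^2+2m)/4$ over the characteristic covectors $k$ in the corresponding class. So $d\le m/2$, with equality only if the class contains $k=0$.

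For a lower bound, apply the Gram--Schmidt process along the chain and then to the last vertex. The resulting vectors have squares $-(i+1)/i$ for $1\le i\le2m-1$, followed by $-m/2$. Reducing successively modulo twice the lattice, we find in each class a covector whose coordinates in this orthogonal basis lie in $[-1,1]$. It satisfies
\[
-k^2\le\sum_{i=1}^{2m-1}\frac{i+1}{i}+\frac m2<2m+4
\]
for $m\le4$. Hence $d>-1$, which completes the proof.
\end{proof}

Let $X$ be a 3-manifold with $b_1(X)=1$. A 2-handle cobordism $W$ from $X$ to a rational homology sphere has $H_2(W;\Q)=H_2(X;\Q)$, so its intersection form vanishes. By (H4), all such cobordisms shift the $\Z/2\Z$-grading by the same amount, and they shift the absolute grading by $-\frac12$ in torsion $\mathrm{spin}^c$ structures.

We call the $\Z/2\Z$-graded half of $\cH(X)$ which these maps send to even grading the \emph{active} half. The Floer homology of an L-space is even, so every 2-handle map from $X$ to an L-space vanishes on the other half.

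\begin{lemma}\label{lem:X}
For any $\omega$, the active half of $\cH(X(2,2))$ contains a nonzero element of absolute grading $-\frac32$.
\end{lemma}

\begin{proof}
Write $X=X(2,2)$. Its network consists of three paths from the middle vertex to $h$: two with weights $2,-2$, and a single edge of weight $-4$. Each of the first two paths represents a tangle whose branched double cover is the twisted $I$-bundle over the Klein bottle. So $X$ is a union of two such bundles. Since $b_1(X)=1$, their rational longitudes agree, and their fiber annuli join to form a nonseparating torus. By (H2), $\cH(X)$ is supported in torsion $\mathrm{spin}^c$ structures.

Join one end vertex $v$ of the path $G-h$ to $h$ by an extra edge of weight $c$. For $c=\infty$ we get $Q_2$, and for $c=0$ we get $X$. For $c=1$, the path through $v$ has weights $2,-1$ and is equivalent to an edge of weight $-2$. In that case we get
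\[
P=T(2,-2,-6).
\]
By Lemma~\ref{lem:moves}(5), the manifolds $X$ and $P$ are surgeries on one knot in $Q_2$, with framings $0$ and $1$. The class of this knot is twice a meridian, so it vanishes in $H_1(Q_2)\cong(\Z/2\Z)^2$. The framing $0$ is its Seifert framing because $b_1(X)=1$. We obtain an exact triangle
\[
\cdots\to\cH(Q_2)\to\cH(X)\to\cH(P)\to\cH(Q_2)\to\cdots,
\]
in which the cobordism from $P$ to $Q_2$ has intersection form $(-1)$.

Up to orientation, $P$ bounds the negative-definite $D_8$ plumbing. It is thus an L-space with a correction term equal to $\pm2$. A $(+1)$-surgery on a null-homologous knot does not increase correction terms \cite[Section 9]{OSabs}, and those of $Q_2$ lie in $[-1,1]$. So this correction term is $-2$.

The summands of the map $\cH(P)\to\cH(Q_2)$ have degree $(c_1^2+1)/4\le0$. They must therefore kill the generator in grading $-2$. By exactness this generator lies in the image of $\cH(X)$, and so it is the image of an active element of grading $-\frac32$.
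\end{proof}

\section{The covers of degree at most six}\label{sec:six}

Call a partial state \emph{good} if its manifold $Z$ satisfies $\dim\cH(Z)\le|H_1(Z)|$. This holds if $Z$ is an L-space, and by \eqref{eq:null} it holds if $Z$ is null. The exact triangle and Lemma~\ref{lem:add} give the following rule:
\begin{equation}\label{eq:good}
\text{a partial state is good if both resolutions of one of its unresolved edges are good.}
\end{equation}

Let $n\le6$. Call a state \emph{exceptional} if its manifold is not null and its word is exceptional. Moves (I) and (II) strictly shorten words, so they never produce an exceptional word from a word of length at most $6$. Lemmas~\ref{lem:short} and~\ref{lem:Q} then show that every non-exceptional state is good. The next two lemmas deal with the remaining states, which occur only when $n=6$.

\begin{lemma}\label{lem:unique}
An exceptional state is determined by which spokes and ring edges it contracts.
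\end{lemma}

\begin{proof}
We treat the upper row; the lower row is identical. If $a_j$ is a letter, then the ground edge at $x_j$ is deleted. Since this letter occurs again, $x_j$ is joined to another equatorial vertex by contracted spokes and ring edges. In particular, the spoke at $x_j$ is contracted.

If $a_j=h$, then $a_{j-1}$ and $a_{j+1}$ are letters, so $x'_{j-1}$ and $x'_{j+1}$ are not identified with $h$. Hence $x_j$ is joined to no other equatorial vertex by contracted spokes and ring edges, and its own ground edge must be contracted. The spokes and ring edges thus determine the status of every ground edge.
\end{proof}

\begin{lemma}\label{lem:bypass}
For each exceptional state $S$ there is a ground edge $e$ such that the partial state obtained from $S$ by leaving $e$ unresolved is good.
\end{lemma}

\begin{proof}
After combining parallel edges, $G_S-h$ is a path with weights $2$ and $-2$. Its two end vertices are letters of the same row. Let $\epsilon=\pm1$ be the weight of the ground edges of that row, and let $v$ be the end vertex meeting the edge of weight $2\epsilon$. Let $e$ be the ground edge at an occurrence of $v$. It is deleted in $S$.

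Restoring $e$ changes the total weight between $v$ and $h$ from $-2\epsilon$ to $-\epsilon$. The weights $2\epsilon$ and $-\epsilon$ in series combine to $-2\epsilon$. The total weight between the middle vertex and $h$ was zero, so the new manifold is $T(2,-2,-2\epsilon)=\pm Q_2$. This is an L-space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Fix a resolution of all spokes and ring edges, leaving the ground edges unresolved. We claim that this partial state is good. If none of its completions is exceptional, the claim follows from \eqref{eq:good}.

Otherwise, by Lemma~\ref{lem:unique}, exactly one completion $S$ is exceptional. Choose $e$ as in Lemma~\ref{lem:bypass}, and consider any resolution of the ground edges other than $e$. If it agrees with $S$, it is good by that lemma. If not, both of its completions are good, so it is good by \eqref{eq:good}. Repeated use of \eqref{eq:good} now proves the claim.

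Applying \eqref{eq:good} to the spokes and ring edges, we conclude that $G_n$ itself is good. Since $Y(G_n)$ is a rational homology sphere, (H1) and \eqref{eq:cover} show that $\Sigma_n(K_f)$ is an L-space.
\end{proof}

\section{The cover of degree eight}\label{sec:eight}

Let $n=8$, and let $(E,D)$ be the complex given by Theorem~\ref{thm:cube} for the variable edges of $G_8$. By \eqref{eq:null}, only states with $Y_S$ not null contribute to $E$. We consider only these states from now on.

\subsection{The principal states}
The northern ring consists of eight bundles of $f$ parallel edges. A forest contains at most one edge of each bundle, and meets at most seven bundles. Call a state \emph{principal} if it meets exactly seven.

There are $O(f^6)$ non-principal states. The manifolds $Y_S$ belong to a finite list independent of $f$. By (H1), the part $E'$ of $E$ coming from non-principal states satisfies
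\begin{equation}\label{eq:error}
\dim E'=O(f^6).
\end{equation}

\begin{lemma}\label{lem:principal}
A principal state $S$ has height $0$ or $-1$. If its height is $0$, then $Y_S$ is $S^3$ or $\pm Q_m$ with $2\le m\le4$. The case $m=4$ occurs only when both rows of $w_S$ have the form $(Ph)^4$.
\end{lemma}

\begin{proof}
Call a letter \emph{scattered} if its occurrences are not cyclically consecutive in its row. In a principal state all of the $x'_j$ are identified with one another. Every upper letter other than their common image occurs only once, so at most one upper letter is scattered.

Moves (I) and (II) change a row either by deleting an entry, or by fusing two consecutive entries and identifying their symbols. Neither operation increases the number of scattered letters. In a reduced row, every letter is scattered. Hence $w_S$ shortens either to $hh$ or to a reduced word $w$ with exactly one upper letter.

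We claim that $w$ has at most two lower letters. If not, Lemma~\ref{lem:rows} shows that $w=w_S$ and that its lower row is $hPQRhRQP$. The spokes at the six occurrences of letters are then contracted. The preimages of $P$, $Q$ and $R$ meet the southern ring in three disjoint arcs. This is impossible, because any arc joining the two occurrences of $Q$ passes an occurrence of $P$ or of $R$.

So the height is $0$ or $-1$. The remaining statements follow from \eqref{eq:Qm}, since a reduced word $w$ of length $8$ must equal $w_S$.
\end{proof}

Write $E=E_{-1}\oplus E_0\oplus E'$, where $E_i$ comes from the principal states of height $i$. Since $D$ strictly raises height, its only component from $E_{-1}\oplus E_0$ to itself is a sum of 2-handle maps
\[
\partial\colon E_{-1}\to E_0.
\]

\begin{proposition}\label{prop:rank}
We have $\rank\partial\le\frac12\dim E_{-1}-48f^7$.
\end{proposition}

\begin{proof}
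All manifolds contributing to $E_0$ are L-spaces, by Lemmas~\ref{lem:principal} and~\ref{lem:Q}. Those contributing to $E_{-1}$ have $b_1\ge1$, since $k_+\ne k_-$. If such a manifold has $b_1\ge2$, it is not related to a rational homology sphere by one surgery, so $\partial$ vanishes on its Floer homology. If it has $b_1=1$, then $\partial$ vanishes on the inactive half. By (H1), it therefore suffices to find a subspace of $\ker\partial$ of dimension $48f^7$ inside the sum of the active halves.

Consider the sets $S_+$ consisting of the spokes at $x_j$ for even $j$, the ground edges at $x_j$ for odd $j$, and one edge from each of seven bundles. There are $8f^7$ such sets. Each gives the upper row $(Bh)^4$, with the letter $B$ in the even positions. Fix one of them.

We now list the sets $S_-$ whose lower row has $h$ exactly in the odd positions and has no letter occurring only once. For even $j$, the spoke at $y_j$ must be contracted and the ground edge deleted. For odd $j$, the vertices $y'_{j\pm1}$ are not identified with $h$, so the ground edge at $y_j$ must be contracted. The vertex $y'_j$, for odd $j$, cannot be isolated, and it cannot be joined both to $y_j$ and to a neighbor on the ring. This leaves four choices for the contracted edges at $y'_j$:
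\begin{itemize}
\item both ring edges, which we call a \emph{pass};
\item exactly one of the three edges at $y'_j$, which we call a \emph{break}.
\end{itemize}

Four passes would give a cycle. The lower row $(Ph)^4$ therefore requires exactly one break, and arises from $4\cdot3=12$ sets $S_-$. Call the corresponding states \emph{targets}. Each of them gives $Q_4$.

Two opposite breaks and two passes can be chosen in $2\cdot3^2=18$ ways. Call the corresponding states \emph{sources}. A source has two lower letters, each occurring in two even positions. Each occurrence is joined to $B$ by an edge of weight $1$. So every source gives $X(2,2)$ and has height $-1$.

For each source $S$, Lemma~\ref{lem:X} provides a nonzero active element $\xi_S\in\cH(Y_S)$ of grading $-\frac32$. Then $\partial\xi_S$ has grading $-2$. Suppose it has a nonzero component at a state $S'$. By Lemmas~\ref{lem:Q} and~\ref{lem:principal}, both rows of $w_{S'}$ have the form $(Ph)^4$.

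The states $S$ and $S'$ differ in one edge and have different lower rows, and $S'$ has the greater height. So $S'$ is obtained from $S$ by contracting one more edge of weight $-1$. It follows that $S'_+=S_+$, and that the lower row of $S'$ still has $h$ in the odd positions. Thus $S'$ is one of the twelve targets.

By Lemma~\ref{lem:Q}, each target has at most one generator in grading $-2$. So $\partial$ maps the span of the eighteen independent elements $\xi_S$ into a space of dimension at most twelve. Its kernel on this span has dimension at least six. Summing over the $8f^7$ choices of $S_+$ proves the proposition.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $Y=\Sigma_8(K_f)=Y(G_8)$. We saw after Lemma~\ref{lem:add} that $Y$ is a rational homology sphere. The matrix of $D$ agrees with that of $\partial$ outside the rows and columns belonging to $E'$, so
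\[
\rank D\le\rank\partial+2\dim E'.
\]
By (H1), Theorem~\ref{thm:cube} and Proposition~\ref{prop:rank},
\[
\dim\HFhat(Y)=\dim E-2\rank D\ \ge\ \dim E_0+96f^7-3\dim E'.
\]
On the other hand, states of height $-1$ contribute nothing to the sum in Lemma~\ref{lem:add}, and $|H_1(Y_S)|\le\dim\cH(Y_S)$ for every $S$. Therefore
\[
|H_1(Y)|\le\dim E_0+\dim E'.
\]
Subtracting and using \eqref{eq:error}, we obtain
\[
\dim\HFhat(Y)-|H_1(Y)|\ \ge\ 96f^7-4\dim E'\ \ge\ 96f^7-Cf^6
\]
for a constant $C$ independent of $f$.
\end{proof}

\end{document}
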